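\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\hpi}{\frac{\pi}{2}}
\newcommand{\oB}{\overline{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title[Tan-concavity and subcritical Dirichlet problems]{Tan-concavity and the Dirichlet problem for the special Lagrangian equation with subcritical phase}
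\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J60; Secondary 53C38, 35J25}
\keywords{special Lagrangian equation, subcritical phase, Dirichlet problem, tan-concavity}

\begin{document}
\maketitle

\begin{abstract}
Below the critical phase the special Lagrangian equation is not concave, and its viscosity solutions can be singular. We prove existence of smooth solutions in this range, for quadratic boundary values on arbitrary smooth uniformly convex domains. For each nonzero subcritical phase, an explicit open set of quadratic polynomials gives a classical solution on every such domain. For a larger set, which contains the zero boundary value when the phase lies in $(-\pi/2,\pi/2)$, the problem is solved by a smooth immersed special Lagrangian disc. In dimension three this covers zero boundary values for every subcritical phase. The proof uses a contact transformation that turns the problem into one with variable supercritical phase, to which Takahashi's tan-concavity applies.
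\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with smooth uniformly convex boundary. For a real symmetric matrix $A$ with eigenvalues $\lambda_j$ we put $\Theta(A):=\sum_j\arctan\lambda_j$. We write $A|_V$ for the restriction of the quadratic form $A$ to a subspace $V$. This paper concerns the Dirichlet problem
\begin{equation}\label{DP}
\Theta(D^2u)=\theta\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\p\Omega,
\end{equation}
with a constant phase $\theta$. The equation comes from Harvey-Lawson \cite{HL82}. It says that the graph of $Du$ is a special Lagrangian submanifold of $\C^n$, and hence minimizes volume.

The phase is called \emph{subcritical} if $|\theta|<(n-2)\hpi$. For the other phases the level set $\{\Theta=\theta\}$ bounds a convex set \cite{Yua06}, and there is a classical existence theory going back to Caffarelli-Nirenberg-Spruck \cite{CNS85} (see \cite{BMS26,CPW17,Lu23}). For subcritical phases one has the following general result.

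\begin{thm}[\cite{HL09}]
For $|\theta|<n\hpi$ and $\varphi\in C^0(\p\Omega)$, the problem \eqref{DP} has a unique continuous viscosity solution.
\end{thm}

When $\theta$ is subcritical this solution can be singular \cite{NV10,WY13}, and interior H\"older estimates can fail \cite{FLW26}. Mooney-Savin \cite{MSa24} found a Lipschitz solution whose gradient graph is not even minimal, so the viscosity theory need not produce a special Lagrangian at all. The known regularity theorems assume in advance that the solution is convex or semiconvex \cite{CSY23,Fan26,MSh25}. The existence theorem of Brendle-Warren \cite{BW10} reaches subcritical phases, but it prescribes the image of $Du$ instead of the boundary values.

This leaves open whether the classical existence theory for \eqref{DP} has any counterpart below the critical phase. As far as we know, smooth solutions on a general domain have been available only by perturbing a solution that is already given. Our first main theorem provides solutions with no smallness condition.

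\begin{thm}\label{classical}
Let $|\theta|<(n-2)\hpi$ and let $Q$ be a quadratic polynomial with Hessian $P$. Assume that one of the inequalities
\[
\Theta(P)<\theta\leq\Theta(P|_V),\qquad \Theta(P|_V)\leq\theta<\Theta(P)
\]
holds for all subspaces $V\subset\R^n$ of codimension two. Then for every bounded smooth uniformly convex domain $\Omega$, the problem \eqref{DP} with $\varphi=Q$ has a solution $u\in C^\infty(\overline\Omega)$.
\end{thm}

For instance, the theorem applies to $Q=a|x|^2/2$ whenever $\arctan a$ lies strictly between $\theta/n$ and $\theta/(n-2)$, and to all nearby $Q$. Such an $a$ exists for every subcritical $\theta\neq0$.

To treat more boundary values, we allow the special Lagrangian to fold over $\Omega$. Let $B\subset\R^n$ be the open unit ball.

\begin{dfn}\label{geom}
A geometric solution of \eqref{DP} consists of a smooth immersion $z=x+i\xi\colon\oB\to\C^n$ and a smooth function $u$ on $\oB$ with the following properties.
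\begin{enumerate}
\item $du=\xi\cdot dx$ and $\Im(e^{-i\theta}dz_1\wedge\dots\wedge dz_n)=0$ on $\oB$.
\item $x(B)\subset\Omega$, and $x$ maps a neighborhood of $\p B$ in $\oB$ diffeomorphically onto a neighborhood of $\p\Omega$ in $\overline\Omega$.
\item On this neighborhood, $u$ as a function of $x$ satisfies $\Theta(D^2u)=\theta$, and $u=\varphi$ on $\p\Omega$.
\end{enumerate}
\end{dfn}

Thus a geometric solution is a smooth immersed special Lagrangian disc that is the gradient graph of a classical solution near $\p\Omega$. For $\varphi=0$, its boundary lies on the conormal bundle of $\p\Omega$.

\begin{thm}\label{geometric}
Let $|\theta|<(n-2)\hpi$ and let $Q$ be a quadratic polynomial whose Hessian $P$ satisfies
\begin{equation}\label{AC}
\big|\Theta(P|_{\nu^\perp})-\theta\big|<\hpi\quad\text{for every unit vector }\nu.
\end{equation}
Then for every bounded smooth uniformly convex domain $\Omega$, the problem \eqref{DP} with $\varphi=Q$ has a geometric solution. In particular, this holds for $\varphi=0$ and $|\theta|<\hpi$.
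\end{thm}

Some comments on these statements are in order.
\begin{itemize}
\item Condition \eqref{AC} says that $Q$ is almost calibrated on each hyperplane. For every subcritical phase it defines a nonempty open set of matrices $P$. Neither theorem restricts the shape of $\Omega$ beyond uniform convexity.
\item For $n=3$ the subcritical range is exactly $|\theta|<\hpi$. Together with the classical theory, Theorem \ref{geometric} therefore gives a geometric solution with zero boundary values for every phase.
\item We do not treat general boundary values. We also do not prove that the disc in Theorem \ref{geometric} is embedded or is a graph, except under the hypothesis of Theorem \ref{classical}.
\end{itemize}

The proofs rest on the following theorem of Takahashi, who used it to study a flow for the deformed Hermitian Yang-Mills equation.

\begin{thm}[\cite{Tak20}]\label{tan}
If $(n-1)\hpi<\hat\Theta<n\hpi$, then $\tan(\sum_j\arctan\lambda_j-\hat\Theta)$ is a concave function of $\lambda\in\R^n$ on the set where $|\sum_j\arctan\lambda_j-\hat\Theta|<\hpi$.
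\end{thm}

This concerns only phases above $(n-2)\hpi$, so we must first change the problem. We take as unknown a compactified Legendre transform of $-\sqrt{2(Q-u)}$. On tangent planes, this change of variables acts as a unitary rotation that varies from point to point. The new equation lives on the fixed ball $\oB$ and has a variable phase, which \eqref{AC} makes supercritical. Tan-concavity then yields both the second order estimate and the concavity needed for the Evans-Krylov theorem.

Several ingredients have predecessors. Constant rotations were introduced by Yuan \cite{Yua02}, and Ogden-Yuan \cite{OY24} used them to relate subcritical phases to the convexity in \cite{Yua06}. The convexity of $-\sqrt{-u}$ was proved by Ma-Xu \cite{MX08} for $n=3$, $\theta=\hpi$, and by Zhang-Zhou \cite{ZZ23} for $n=2$. It is tied to the inverse convexity of Alvarez-Lasry-Lions \cite{ALL97}, and Qiu \cite{Qiu26} showed that it can fail for $n=3$ and supercritical phase. Our interior computation is a Jacobi inequality in the manner of Wang-Yuan \cite{WY14}. The double normal estimate follows Trudinger \cite{Tru95}.

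The plan of the paper is as follows. Section \ref{fnd} introduces the transformation and proves the first order estimates. Section \ref{tcv} gives a quantitative form of tan-concavity. Section \ref{second} contains the second order estimates. In Section \ref{exist} we solve the transformed equation and deduce Theorems \ref{classical} and \ref{geometric}.

\section{Foundations}\label{fnd}

\subsection{Notations and formulas}
We will use the following fact about a symmetric matrix $A$ and a unit vector $\nu$. The function $s\mapsto\Theta(A+s\,\nu\otimes\nu)$ is strictly increasing, and
\begin{equation}\label{limit}
\lim_{s\to\pm\infty}\Theta(A+s\,\nu\otimes\nu)=\Theta(A|_{\nu^\perp})\pm\hpi
\end{equation}
uniformly for bounded $A$ (see \cite[Lemma 1.2]{CNS85}). In particular $|\Theta(A)-\Theta(A|_{\nu^\perp})|<\hpi$.

After translating and subtracting an affine function, we may assume that $0\in\Omega$ and $Q=\frac12x\cdot Px$. If $\Theta(P)=\theta$, then $u=Q$ is a solution. If $\Theta(P)>\theta$, we change the signs of $u,\xi,P,\theta$. So from now on $|\theta|<(n-2)\hpi$ and
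\begin{equation}\label{standing}
\Theta(P)<\theta<\Theta(P|_{\nu^\perp})+\hpi\quad\text{for all unit vectors }\nu.
\end{equation}
This covers Theorem \ref{classical} as well, because $\Theta(P|_V)<\Theta(P|_{\nu^\perp})+\hpi$ for a hyperplane $V$ of $\nu^\perp$.

For $y\in\oB$ we write $r:=|y|$ and $Y:=y\otimes y$. A function $h\in C^2(\oB)$ is called \emph{admissible} if
\[
t:=h-y\cdot Dh>0\quad\text{on }\oB.
\]
To an admissible function we associate $N:=D^2h/t$ and
\begin{equation}\label{transform}
x:=Dh+ty,\qquad \xi:=Px+ty,\qquad u:=Q(x)-\tfrac12t^2(1-r^2),\qquad z:=x+i\xi.
\end{equation}
Note that $Dt=-tNy$. Also $N$ does not change if we multiply $h$ by a positive constant or add a linear function $a\cdot y$.

\begin{lem}\label{frame}
There are smooth matrix functions $g,\chi,U$ on $\oB$, depending only on $P$, with $g$ positive definite, $\chi$ real symmetric and $U$ unitary, such that for every admissible $h$ we have $du=\xi\cdot dx$ and
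\begin{equation}\label{dz}
\frac{\p z}{\p y}=t\,U(W+iI)g^{1/2},\qquad W:=g^{-1/2}(\chi+N)g^{-1/2}.
\end{equation}
Moreover $\det U=e^{i\beta}$ for a smooth function $\beta$ on $\oB$, given by
\[
\beta(y)=\Theta(P_y),\quad P_y:=P-\frac{Y}{1-r^2}\quad(r<1),\qquad \beta(y)=\Theta(P|_{y^\perp})-\hpi\quad(r=1).
\]
\end{lem}

\begin{proof}
We have $y\cdot x=h-t(1-r^2)$ and $x\cdot dy=dh+ty\cdot dy$. Therefore
\begin{equation}\label{ydx}
y\cdot dx=-(1-r^2)\,dt+t\,y\cdot dy.
\end{equation}
Multiplying by $t$ gives $du=\xi\cdot dx$. Next,
\begin{equation}\label{dx}
\frac{\p x}{\p y}=t\big(I+(I-Y)N\big),\qquad \frac{\p(ty)}{\p y}=t(I-YN).
\end{equation}
Hence $\p z/\p y=t(EN+J)$, where
\[
E:=(I+iP)(I-Y)-iY,\qquad J:=I+i(P+I).
\]
Multiplying out, we find $\Im(E^*E)=\Im(J^*J)=0$ and $\Im(E^*J)=I$. The last identity shows that $E$ annihilates no nonzero real vector. So the real symmetric matrix $E^*E$ is positive definite.

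Put $g:=(E^*E)^{-1}$ and $U:=Eg^{1/2}$. Then $U$ is unitary, and $E^{-1}J=gE^*J=\chi+ig$ with $\chi$ real. The imaginary part of $J^*J=(\chi^T-ig)g^{-1}(\chi+ig)$ is $\chi^T-\chi$, so $\chi$ is symmetric. This proves \eqref{dz}.

Finally $E=(I+iP_y)(I-Y)$ for $r<1$, so $\Theta(P_y)$ is an argument of $\det E$. Since $E$ is smooth and invertible on $\oB$, this argument extends smoothly to $\oB$. Its boundary values are given by \eqref{limit}.
\end{proof}

Let $\arccot$ take values in $(0,\pi)$, and put $\cA(W):=\sum_j\arccot\lambda_j(W)=n\hpi-\Theta(W)$. By \eqref{dz}, $z$ is a Lagrangian immersion, and
\[
\vartheta(y,N):=\beta(y)+\cA(W)
\]
is an argument of $\det(\p z/\p y)$. The function $\vartheta$ is strictly decreasing in $N$.

Let $\cG$ be the open set of pairs $(y,N)$ for which $I+(I-Y)N$ is invertible, and let $\cG_0$ be its component containing $\oB\times\{0\}$. At a point of $\cG$ the tangent plane is the graph of the symmetric matrix
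\begin{equation}\label{hess}
A(y,N):=P+(I-YN)\big(I+(I-Y)N\big)^{-1},
\end{equation}
which is the Hessian of $u$ as a function of $x$.

\begin{lem}\label{lift}
On $\cG_0$ we have $\vartheta(y,N)=\Theta(A(y,N))$.
\end{lem}

\begin{proof}
Since $\p z/\p y=(I+iA)\,\p x/\p y$, the difference of the two sides is a continuous function with values in $\pi\mathbb Z$. At $(0,0)$ we have $A=P+I$ and $\chi+ig=(I+iP)^{-1}J$. So $\cA(W)=\Theta(P+I)-\Theta(P)$ there, and the difference vanishes.
\end{proof}

Let $h_\Omega$ be the support function of $\Omega$ on $\p B$, and put $\psi:=\theta-\beta$. The problem we shall solve is
\begin{equation}\label{dual}
\cA(W)=\psi(y)\quad\text{in }\oB,\qquad h=h_\Omega\quad\text{on }\p B.
\end{equation}
The equation is the same as $\vartheta(y,N)=\theta$. Since $\beta$ is nonincreasing along rays from the origin, \eqref{standing} gives a constant $\delta\in(0,\hpi)$ with
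\begin{equation}\label{margin}
\delta\leq\psi\leq\pi-\delta\quad\text{on }\oB.
\end{equation}
Thus $\Theta(W)\geq(n-2)\hpi+\delta$ for any solution, even though $\theta$ is subcritical.

There is an explicit family of comparison functions. For $\mu>0$ let
\[
\sigma_\mu(y):=\sqrt{\mu(1-r^2)+r^2}.
\]
For $h=\sigma_\mu$ we find $t=\mu/\sigma_\mu$, $x=y/\sigma_\mu$ and $\xi=(P+\mu I)x$. The map $x$ is a diffeomorphism of $\oB$, and $N=0$ when $\mu=1$. By Lemma \ref{lift} and continuity in $\mu$,
\begin{equation}\label{ball}
\vartheta\equiv\Theta(P+\mu I)\quad\text{for }h=\sigma_\mu.
\end{equation}
Let $\mu_0>0$ be the number with $\Theta(P+\mu_0I)=\theta$.

We also record what happens at a point $\omega\in\p B$ when $h=h_\Omega$ on $\p B$. There $x=\nabla_{\p B}h_\Omega+h_\Omega\omega$ is the point of $\p\Omega$ with outer normal $\omega$. The matrix
\begin{equation}\label{radii}
b(\omega):=\nabla^2_{\p B}h_\Omega+h_\Omega I=(D^2h+tI)|_{\omega^\perp}
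\end{equation}
is positive definite, its eigenvalues being the radii of curvature of $\p\Omega$. For $0\leq s\leq1$ we have $\det(I+s(I-Y)N)=\det\big((I+sN)|_{\omega^\perp}\big)>0$. Hence $(\omega,N)\in\cG_0$. Let $m$ be the tangential part of $(D^2h)\omega$. In the splitting $\omega^\perp\oplus\R\omega$, formula \eqref{hess} becomes
\begin{equation}\label{block}
A=P+\begin{pmatrix}t\,b^{-1}&-b^{-1}m\\-(b^{-1}m)^T&1+(m\cdot b^{-1}m-h_{rr})/t\end{pmatrix}.
\end{equation}

\subsection{First order estimates}
Until the end of Section \ref{second}, $h\in C^\infty(\oB)$ is an admissible solution of \eqref{dual}. Constants, including those in $O(\cdot)$, depend only on $n,\theta,P$ and $\Omega$. They are uniform when $\Omega$ varies in a compact smooth family of uniformly convex domains containing $0$.

We write $\nabla$ and $\Delta$ for the gradient and the Laplacian of the metric $\gamma$ induced by $z$, and $D$ for derivatives in $y$. By \eqref{dz},
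\[
\gamma^{ij}=t^{-2}a^{ij},\qquad (a^{ij}):=g^{-1/2}(I+W^2)^{-1}g^{-1/2}.
\]
Put $c:=a^{ij}N_{ij}$.

\begin{lem}\label{lap}
The functions $x$, $\xi$, $ty$ and $th$ are harmonic for $\gamma$. For every smooth function $f$,
\begin{equation}\label{lapf}
t^2\big(\Delta f+2\langle\nabla\log t,\nabla f\rangle\big)=a^{ij}f_{ij}+c\,y\cdot Df.
\end{equation}
Moreover $t\Delta t=-c$ and $|c|+|\nabla t|\leq C$.
\end{lem}

\begin{proof}
The immersion $z$ is special Lagrangian, hence minimal \cite{HL82}. So $x$, $\xi$ and $ty=\xi-Px$ are harmonic. By \eqref{transform} we have $th=x\cdot\xi-2u$. Its differential $x\cdot d\xi-\xi\cdot dx$ has divergence $x\cdot\Delta\xi-\xi\cdot\Delta x=0$.

Write $\Delta+2\langle\nabla\log t,\nabla\,\cdot\,\rangle=\gamma^{ij}\p_{ij}+X\cdot D$ for a vector field $X$. If $tf$ is harmonic, this operator sends $f$ to $-f\Delta t/t$. Taking $f=y_k$ gives $X=-(\Delta t/t)y$. Taking $f=h$ then gives $\Delta t=-\gamma^{ij}h_{ij}=-c/t$. This proves \eqref{lapf}.

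The bounds follow from $N=g^{1/2}Wg^{1/2}-\chi$ and $|\nabla t|^2=a^{ij}(Ny)_i(Ny)_j$, because $(I+W^2)^{-1/2}$ and $(I+W^2)^{-1/2}W$ have norm at most one.
\end{proof}

\begin{lem}\label{C1}
We have $C^{-1}\leq h\leq C$, $C^{-1}\leq t\leq C$, $x\in\overline\Omega$ and $|Dh|\leq C$.
\end{lem}

\begin{proof}
Fix $0<\mu_-<\mu_0<\mu_+$. We claim that
\begin{equation}\label{compare}
h\geq a\cdot y+R\sigma_{\mu_-}\ \text{ if }B_R(a)\subset\Omega,\qquad
h\leq a\cdot y+R\sigma_{\mu_+}\ \text{ if }\Omega\subset B_R(a).
\end{equation}
Both inequalities hold on $\p B$. Suppose the first one fails. Then $(h-a\cdot y)/\sigma_{\mu_-}$ attains its minimum $k$ at an interior point. There $h-a\cdot y$ and $k\sigma_{\mu_-}$ agree to first order, so $t=k\mu_-/\sigma_{\mu_-}$ and $k>0$. Comparing Hessians, the matrix $N$ of $h$ is at least that of $\sigma_{\mu_-}$ at this point. By \eqref{ball} we get $\theta\leq\Theta(P+\mu_-I)$, a contradiction. The second inequality follows in the same way at an interior maximum.

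Taking $a=0$ in \eqref{compare} bounds $h$ above and below. Each point of $\p\Omega$ is touched by an inner and an outer ball of fixed radii $R_-$ and $R_+$. Comparing radial derivatives in \eqref{compare} at the corresponding point of $\p B$ gives $\mu_-R_-\leq t\leq\mu_+R_+$ on $\p B$. Since $th$ is harmonic, $t$ is bounded above and below on $\oB$. Since $x$ is harmonic and $\Omega$ is convex, $x\in\overline\Omega$. Hence $Dh=x-ty$ is bounded.
\end{proof}

By Lemmas \ref{lap} and \ref{C1}, the functions $x,y,t$ have bounded gradient and Laplacian for $\gamma$. Consequently, for every smooth $F$,
\begin{equation}\label{tame}
|\nabla F(x,y,t)|+|\Delta F(x,y,t)|\leq C\|F\|_{C^2},
\end{equation}
where the norm is taken over the fixed compact set in which $(x,y,t)$ lies.

\begin{lem}[Barrier]\label{barrier}
Let $\rho\in C^\infty(\overline\Omega)$ vanish on $\p\Omega$ and satisfy $D^2\rho\geq I$, and put $v:=-\rho(x)$. Then $\Delta v\leq-C^{-1}$ on $\oB$, while $v=0$ and $|\p_rv|\leq C$ on $\p B$.
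\end{lem}

\begin{proof}
On $\p B$, \eqref{ydx} gives $y\cdot\p_rx=t$, so $|\p_rv|=t|D\rho|$. Since $x$ is harmonic, $-\Delta v\geq\sum_k|\nabla x_k|^2$. The right side is a continuous function of the tangent plane, and it vanishes only for the plane $i\R^n$. By \eqref{dz} and \eqref{dual}, all tangent planes belong to the compact set
\[
\cK:=\Big\{U(y)\,O\diag(e^{i\alpha_j})\,\R^n\ \Big|\ y\in\oB,\ O\in O(n),\ \alpha_j\geq0,\ \sum_j\alpha_j=\psi(y)\Big\}.
\]
So it suffices to show that $i\R^n\notin\cK$.

The plane $U(y)\R^n=E\R^n$ is the graph of $P_y$ if $r<1$. If $r=1$, it is the direct sum of $i\R y$ and the graph of $P|_{y^\perp}$. Hence $U(y)=O_1\diag(e^{i\theta_j})O_2$ with $O_1,O_2\in O(n)$, where $\theta_j\in[-\hpi,\hpi)$, $\sum_j\theta_j=\beta(y)$, and at most one $\theta_j$ equals $-\hpi$.

Suppose that $M:=U(y)\,O\diag(e^{i\alpha_j})$ satisfies $M\R^n=i\R^n$. Then $MM^T=-I$, so $\diag(e^{2i\alpha_j})$ is conjugate to $-\diag(e^{-2i\theta_j})$. After reordering, $\alpha_j\equiv\hpi-\theta_j$ modulo $\pi$. As $0\leq\alpha_j<\pi$, we get $\alpha_j+\theta_j=\hpi$, except that $\alpha_j+\theta_j=-\hpi$ when $\theta_j=-\hpi$. So $\theta=\beta+\psi$ equals $n\hpi$ or $(n-2)\hpi$. Both values are excluded.
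\end{proof}

\section{Tan-concavity}\label{tcv}

Let $\hat\Theta$ decrease to $(n-1)\hpi$ in Theorem \ref{tan}. We obtain that $\cot\cA$ is a concave function of the eigenvalues on $\{\cA<\pi\}$; this cotangent form is also used in \cite{FYZ24}. Being symmetric, it is then a concave function of the matrix. Computing the Hessian in the eigenvalues, we see that concavity amounts to
\begin{equation}\label{cot}
\sum_j\mu_jw_j^2\geq\cot\cA(\mu)\,\Big(\sum_jw_j\Big)^2\qquad\text{for all }w\in\R^n,\text{ whenever }\cA(\mu)<\pi.
\end{equation}
One can also check \eqref{cot} directly. It follows by induction from the case of two variables. There, with $\mu_j=\cot\alpha_j$, the difference of the two sides is
\[
\frac{1}{\sin(\alpha_1+\alpha_2)}\Big(\frac{\sin\alpha_2}{\sin\alpha_1}w_1^2+\frac{\sin\alpha_1}{\sin\alpha_2}w_2^2-2\cos(\alpha_1+\alpha_2)w_1w_2\Big)\geq0.
\]

The margin in \eqref{margin} lets us apply \eqref{cot} to perturbed eigenvalues. This gives the following coercive version.

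\begin{prop}\label{coercive}
There are $\Lambda,\e_0>0$, depending only on $n$ and $\delta$, with the following property. Let $\lambda_1\geq\dots\geq\lambda_n$ satisfy $\cA(\lambda)\leq\pi-\delta$ and $\lambda_1\geq\Lambda$. Put $a_i:=(1+\lambda_i^2)^{-1}$ and $d_{ij}:=1+|\lambda_i|+|\lambda_j|$. Then for every real symmetric matrix $Z$,
\begin{multline*}
\sum_{i,j}(\lambda_i+\lambda_j)a_ia_jZ_{ij}^2+2\cot\frac\delta2\,\Big(\sum_ia_iZ_{ii}\Big)^2\\
\geq\frac{7}{4\lambda_1}\sum_ia_iZ_{1i}^2+\e_0\sum_{i,j}d_{ij}a_ia_jZ_{ij}^2.
\end{multline*}
\end{prop}

\begin{proof}
We treat the two kinds of entries separately.

\vspace{2mm}\noindent
\textbf{Off-diagonal entries.} Let $\alpha_i:=\arccot\lambda_i$. For $i\neq j$ we have $\alpha_i+\alpha_j\leq\pi-\delta$. So
\[
\sin\alpha_i+\sin\alpha_j\leq2\sin\frac{\alpha_i+\alpha_j}{2}\leq\frac{\sin(\alpha_i+\alpha_j)}{\sin(\delta/2)}.
\]
Dividing by $\sin\alpha_i\sin\alpha_j$, we obtain
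\[
\lambda_i+\lambda_j\geq\sin\frac\delta2\,\Big(\sqrt{1+\lambda_i^2}+\sqrt{1+\lambda_j^2}\Big)\geq\frac12\sin\frac\delta2\cdot d_{ij}.
\]
Thus one sixteenth of each off-diagonal term on the left dominates the corresponding $\e_0$-term, if $\e_0$ is small. Also $\lambda_i\geq-\cot\delta$. So for large $\lambda_1$ the rest of the $(1,i)$ and $(i,1)$ terms has coefficient
\[
\tfrac{15}{8}(\lambda_1+\lambda_i)a_1a_i\geq\frac{7a_i}{4\lambda_1}.
\]

\vspace{2mm}\noindent
\textbf{Diagonal entries.} Put $w_i:=a_iZ_{ii}$ and $\eta:=\delta/(16n)$. Define
\[
\mu_1:=\lambda_1/32,\qquad \mu_i:=\lambda_i-\eta(1+|\lambda_i|)\quad(i\geq2).
\]
Then $\arccot\mu_i\leq\alpha_i+4\eta$ for $i\geq2$, and $\arccot\mu_1\leq\delta/4$ if $\Lambda$ is large. Hence $\cA(\mu)\leq\pi-\delta/2$, and \eqref{cot} gives
\[
2\sum_i\lambda_iw_i^2+2\cot\frac\delta2\,\Big(\sum_iw_i\Big)^2\geq\frac{31}{16}\lambda_1w_1^2+2\eta\sum_{i\geq2}(1+|\lambda_i|)w_i^2.
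\]
For large $\Lambda$ and small $\e_0$, the right side is at least
\[
\frac{7(1+\lambda_1^2)}{4\lambda_1}w_1^2+\e_0\sum_id_{ii}w_i^2.
\]
This is the diagonal part of the assertion.
\end{proof}

\section{Second order estimates}\label{second}

By \eqref{margin}, every eigenvalue of $W$ is at least $-\cot\delta$. With Lemma \ref{C1} this gives
\begin{equation}\label{lower}
D^2h\geq-CI.
\end{equation}
So only an upper bound is needed.

\subsection{Estimates on the boundary}

\begin{lem}\label{bdry}
We have $|D^2h|\leq C$ on $\p B$.
\end{lem}

\begin{proof}
The tangential part of $D^2h$ is bounded by \eqref{radii}.

For the mixed part, fix a smooth extension $\bar h$ of $h_\Omega$ to $\oB$ and an antisymmetric matrix $R$ of norm one. Since $Ry\cdot y=0$,
\[
f:=Ry\cdot D(h-\bar h)=Ry\cdot(x-D\bar h).
\]
This function vanishes on $\p B$, and $|\Delta f|\leq C$ by \eqref{tame}. Lemma \ref{barrier} and the maximum principle give $|f|\leq Cv$. Hence $|\p_rf|\leq C$ on $\p B$. As $R$ is arbitrary, the vector $m$ in \eqref{block} is bounded.

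It remains to bound $h_{rr}$ from above. For $\omega\in\p B$ and $s>0$ put
\[
\tau(\omega,s):=\Theta\big(P|_{\omega^\perp}+s\,b(\omega)^{-1}\big).
\]
This is a fixed smooth function with $\p_s\tau>0$. By \eqref{block}, $\tau(\omega,t(\omega))=\Theta(A|_{\omega^\perp})$.

Let $\omega_0$ be a maximum point of $\tau(\omega,t(\omega))$, and let $\tau_0$ be the maximum. By Lemma \ref{C1} and the implicit function theorem, the equation $\tau(\omega,q(\omega))=\tau_0$ defines a function $q$ on a neighborhood of $\omega_0$ of fixed size, with $\|q\|_{C^2}\leq C$. On this neighborhood $t\leq q$, with equality at $\omega_0$. Elsewhere $t$ is bounded. So there is a vector $\ell$ with $|\ell|\leq C$ such that
\[
f:=t-t(\omega_0)-\ell\cdot(y-\omega_0)-C|y-\omega_0|^2\leq0\quad\text{on }\p B.
\]
By \eqref{tame} and Lemma \ref{barrier}, $f\leq C'v$ on $\oB$, with equality at $\omega_0$. Therefore $\p_rf(\omega_0)\geq-C$. Since $\p_rt=-h_{rr}$ on $\p B$, we conclude that $h_{rr}(\omega_0)\leq C$.

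Now the whole matrix $A$ is bounded at $\omega_0$, and $\Theta(A)=\theta$ by Lemma \ref{lift}. The strict inequality $\Theta(A|_{\omega_0^\perp})<\Theta(A)+\hpi$ is uniform on bounded sets of matrices. So $\tau_0\leq\theta+\hpi-\e$ for a uniform $\e>0$.

At an arbitrary $\omega\in\p B$, all entries in \eqref{block} other than the last are bounded. If $h_{rr}(\omega)$ exceeded a sufficiently large uniform constant, \eqref{limit} would give
\[
\theta=\Theta(A)\leq\tau(\omega,t(\omega))-\hpi+\frac\e2\leq\theta-\frac\e2,
\]
which is absurd.
\end{proof}

\subsection{The global estimate}

\begin{prop}\label{C2}
We have $|D^2h|\leq C$ on $\oB$.
\end{prop}

\begin{proof}
Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $W$. Since $\arccot\lambda_1\leq\psi/n<\hpi$, we have $\lambda_1>0$. Consider
\[
G:=\log\lambda_1+L|z|^2,
\]
where the constant $L$ is chosen at the end. The function $z$ is bounded by Lemma \ref{C1}. In view of Lemma \ref{bdry}, it suffices to rule out a maximum of $G$ at an interior point $y_0$ where $\lambda_1\geq\max\{\Lambda,\cot\delta,1\}$. At such a point $|\lambda_i|\leq\lambda_1$ for all $i$.

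Put $T:=\chi+N$. Choose a basis $e_1,\dots,e_n$ of $\R^n$ that is orthonormal for $g(y_0)$ and in which $T(y_0)=\diag(\lambda_i)$. Subscripts now refer to this constant basis, and a prime denotes differentiation along $e_1$. Let $S:=(g_{ij})^{-1/2}$, so that $S(y_0)=I$. The matrix $STS$ has the same eigenvalues as $W$, so
\begin{equation}\label{STS}
\Theta(STS)=n\hpi-\psi.
\end{equation}
At $y_0$ we have $a^{ij}=a_i\delta_{ij}$, with $a_i$ as in Proposition \ref{coercive}. Put $K:=S'$ and $Z:=(STS)'$. Then $K=O(1)$, and at $y_0$
\begin{equation}\label{Z}
Z_{ij}=T'_{ij}+(\lambda_i+\lambda_j)K_{ij},\qquad (STS)''=T''+2(KT'+T'K)+O(\lambda_1).
\end{equation}

Differentiating \eqref{STS} once gives $\sum_ia_iZ_{ii}=O(1)$. Since $a_i\lambda_i=O(1)$, it follows that
\begin{equation}\label{once}
\sum_ia_iN'_{ii}=O(1).
\end{equation}
Differentiating \eqref{STS} twice gives
\[
\sum_ia_i(STS)''_{ii}=\sum_{i,j}(\lambda_i+\lambda_j)a_ia_jZ_{ij}^2+O(1).
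\]
Together with \eqref{Z}, this yields
\[
\sum_ia_iN''_{ii}\geq\sum_{i,j}(\lambda_i+\lambda_j)a_ia_jZ_{ij}^2-C\sum_{i,j}a_i|Z_{ij}|-C\lambda_1.
\]
Because $a_i/(d_{ij}a_j)\leq1+|\lambda_j|\leq2\lambda_1$, the Cauchy-Schwarz inequality gives
\[
Ca_i|Z_{ij}|\leq\e_0d_{ij}a_ia_jZ_{ij}^2+C'\lambda_1.
\]
So Proposition \ref{coercive} implies
\begin{equation}\label{twice}
\sum_ia_iN''_{ii}\geq\frac{7}{4\lambda_1}\sum_ia_iZ_{1i}^2-C\lambda_1.
\end{equation}

Next we rewrite \eqref{twice} in terms of $h$. We have
\[
h_{ij}=tN_{ij},\qquad t'=-y\cdot Dh_1=O(\lambda_1),\qquad t''=-h_{11}-y\cdot Dh_{11}.
\]
Using \eqref{once} and $c=\sum_ia_iN_{ii}=O(1)$, we get
\begin{equation}\label{fourth}
\sum_ia_ih_{11ii}+c\,y\cdot Dh_{11}=t\sum_ia_iN''_{ii}+2t'\sum_ia_iN'_{ii}-c\,h_{11}=t\sum_ia_iN''_{ii}+O(\lambda_1).
\end{equation}
Moreover $tZ_{1i}=h_{11i}-t'N_{1i}+O(\lambda_1)$ and $N_{1i}=\lambda_1\delta_{1i}+O(1)$. Since $a_1\leq\lambda_1^{-2}$, we obtain $a_i(tZ_{1i}-h_{11i})^2\leq C\lambda_1^2$ for every $i$. Hence
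\begin{equation}\label{third}
\frac74\,t^2\sum_ia_iZ_{1i}^2\geq\frac32\sum_ia_ih_{11i}^2-C\lambda_1^2.
\end{equation}

Let $p:=tT_{11}=h_{11}+t\chi_{11}$, so that $p(y_0)=t\lambda_1$. Combining \eqref{twice}, \eqref{fourth} and \eqref{third} with \eqref{lapf}, we find at $y_0$
\[
\Delta h_{11}+2\langle\nabla\log t,\nabla h_{11}\rangle\geq\frac32\,\frac{|\nabla h_{11}|^2}{p}-Cp.
\]
By \eqref{tame}, the functions $\log t$ and $t\chi_{11}$ have bounded gradient and Laplacian. Another application of the Cauchy-Schwarz inequality gives $\Delta p\geq|\nabla p|^2/p-Cp$. In other words, $\Delta\log p\geq-C$ at $y_0$.

Near $y_0$ we have $\lambda_1\geq T_{11}/g_{11}$, with equality at $y_0$. Therefore
\[
\tilde G:=\log p-\log t-\log g_{11}+L|z|^2
\]
also has a local maximum at $y_0$. Since $z$ is a minimal immersion, $\Delta|z|^2=2n$. Using \eqref{tame} once more, we get
\[
0\geq\Delta\tilde G(y_0)\geq2nL-C,
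\]
with $C$ independent of $L$. This is a contradiction for $L$ large. Hence $\lambda_1\leq C$, and \eqref{lower} completes the proof.
\end{proof}

\section{Existence of solutions}\label{exist}

\subsection{The transformed problem}

\begin{thm}\label{solve}
Assume $|\theta|<(n-2)\hpi$ and \eqref{standing}. Then \eqref{dual} has a unique admissible solution $h\in C^\infty(\oB)$.
\end{thm}

\begin{proof}
The domains $\Omega_s:=(1-s)B+s\Omega$, $0\leq s\leq1$, are smooth and uniformly convex, and their support functions are $1-s+sh_\Omega$. Let $\mathcal I$ be the set of $s$ for which \eqref{dual} has a smooth admissible solution with $\Omega_s$ in place of $\Omega$. By \eqref{ball}, $\sigma_{\mu_0}$ is a solution for $s=0$.

By Lemma \ref{lap}, the linearization of $-\vartheta$ at a solution is
\[
f\longmapsto\frac1t\big(a^{ij}f_{ij}+c\,y\cdot Df-cf\big)=\Delta(tf).
\]
With Dirichlet boundary conditions this is an isomorphism between the usual H\"older spaces. The implicit function theorem and Schauder regularity show that $\mathcal I$ is open.

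Lemma \ref{C1} and Proposition \ref{C2} give $\|h\|_{C^2(\oB)}\leq C$ and $t\geq C^{-1}$, uniformly in $s\in\mathcal I$. Write the equation as
\[
\cot\cA\Big(g^{-1/2}\big(\chi+D^2h/t\big)g^{-1/2}\Big)=\cot\psi.
\]
By these bounds and \eqref{margin}, it is uniformly elliptic on the relevant range. By tan-concavity it is concave in $D^2h$. The global Evans-Krylov estimate \cite[Theorem 17.26]{GT01} gives a uniform bound in $C^{2,\alpha}(\oB)$, and Schauder theory then bounds all derivatives. So $\mathcal I$ is closed, and $1\in\mathcal I$.

For uniqueness, let $h_1,h_2$ be admissible solutions. They are positive by Lemma \ref{C1}. Suppose that $k:=\max(h_1/h_2)>1$. The function $kh_2$ also solves the equation, and admissibility is a convex condition. Hence $kh_2-h_1\geq0$ satisfies a linear uniformly elliptic equation with bounded coefficients. It vanishes at an interior point but not on $\p B$, which contradicts the strong maximum principle. So $h_1\leq h_2$, and by symmetry $h_1=h_2$.
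\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{geometric}]
Let $h$ be given by Theorem \ref{solve}, and define $z$ and $u$ by \eqref{transform}. By Lemma \ref{frame} and the equation $\vartheta=\theta$, the map $z$ is an immersion satisfying Definition \ref{geom} (1).

Lemma \ref{barrier} gives $v>0$ in $B$, so $x(B)\subset\Omega$. On $\p B$, the map $x$ is the inverse of the Gauss map of $\p\Omega$, and $(y,N)\in\cG_0$. In particular $\p x/\p y$ is invertible there. This gives (2).

Near $\p B$ we still have $(y,N)\in\cG_0$, so $\Theta(D^2u)=\theta$ by Lemma \ref{lift}. Finally $u=Q(x)$ on $\p B$ by \eqref{transform}. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
We may assume that $\Theta(P)<\theta\leq\Theta(P|_V)$ for all $V$ of codimension two. Let $h$ be given by Theorem \ref{solve}. We will show that $(y,N)\in\cG_0$ for all $y\in\oB$. This is known on $\p B$, so fix $y\in B$.

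For a symmetric matrix $\tilde N$ put $\Gamma(\tilde N):=\tilde N+(I-Y)^{-1}$. Then $I+(I-Y)\tilde N=(I-Y)\Gamma(\tilde N)$. The set $\{\tilde N\mid\Gamma(\tilde N)>0\}$ is convex and contains $0$, so $(y,\tilde N)\in\cG_0$ for all $\tilde N$ in it. On this set \eqref{hess} becomes
\begin{equation}\label{inverse}
A(y,\tilde N)=P_y+(I-Y)^{-1}\,\Gamma(\tilde N)^{-1}\,(I-Y)^{-1}.
\end{equation}
It therefore suffices to prove that $\Gamma(N)>0$.

Suppose instead that $e\cdot\Gamma(N)e\leq0$ for a unit vector $e$. Given $\e>0$, we can choose $k>0$ so large that
\[
\Gamma(N)\leq\e\,e\otimes e+k(I-e\otimes e)=:\Gamma(N_\e).
\]
Put $f:=(I-Y)^{-1}e$. By the monotonicity of $\vartheta$, Lemma \ref{lift} and \eqref{inverse},
\[
\theta=\vartheta(y,N)\geq\vartheta(y,N_\e)\geq\Theta\big(P_y+\e^{-1}f\otimes f\big).
\]
Let $\e\to0$ and apply \eqref{limit}. Choose a subspace $V$ of codimension two that is orthogonal to both $f$ and $y$. Then $V$ is a hyperplane of $f^\perp$, and $P_y|_V=P|_V$. So
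\[
\theta\geq\Theta(P_y|_{f^\perp})+\hpi>\Theta(P_y|_V)=\Theta(P|_V),
\]
contrary to the hypothesis.

Thus $x\colon\oB\to\overline\Omega$ has invertible differential everywhere. It sends $B$ into $\Omega$ and maps $\p B$ diffeomorphically onto $\p\Omega$. Its restriction to $B$ is a proper local diffeomorphism, hence a covering of the simply connected domain $\Omega$. Therefore $x$ is a diffeomorphism. The function $u\circ x^{-1}$ is smooth on $\overline\Omega$, equals $Q$ on $\p\Omega$, and solves \eqref{DP} by Lemma \ref{lift}.
\end{proof}

\begin{rk}
For the solution just constructed, \eqref{transform} gives $\sqrt{2(Q-u)}=t\sqrt{1-r^2}$. The Legendre transform of $-\sqrt{2(Q-u)}$, evaluated at $y/\sqrt{1-r^2}$, is $h(y)/\sqrt{1-r^2}$. This is the origin of \eqref{transform}. Theorem \ref{solve} does not require the latter function to be convex, which is why it applies even when we cannot show that the special Lagrangian is a graph.
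\end{rk}

\end{document}
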